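\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Kl}{\mathrm{PSL}_2(\mathbb{F}_7)}

\begin{document}

\title[$G$-birational rigidity in higher Picard rank]{$G$-birational rigidity of smooth Fano threefolds of Picard rank greater than one}
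\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $G$-solid smooth Fano threefolds of Picard rank greater than one for all non-solvable finite groups $G$ and, in the six rational families, for all groups of order greater than $192$. All of them are $G$-birationally superrigid. We also show that each of the eight families of $G$-Fano threefolds of Picard rank greater than one has a $G$-birationally superrigid member.
\end{abstract}

\maketitle

\section{Introduction}

Every finite subgroup $G$ of the Cremona group $\Bir(\PP^3)$ acts biregularly on a rational $G$-Mori fiber space. When the base of this space has positive dimension, $G$ is assembled from groups that act in lower dimensions. The remaining subgroups act on Fano threefolds that have no such model, and finding these threefolds is a central step in the classification of finite subgroups of $\Bir(\PP^3)$.

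A smooth Fano threefold $X$ with a finite subgroup $G\subset\Aut(X)$ is a \emph{$G$-Fano threefold} if $\rank\Pic(X)^G=1$. Such a threefold is called
\begin{enumerate}
\item \emph{$G$-birationally superrigid} if every $G$-birational map from it to a $G$-Mori fiber space is an isomorphism;
\item \emph{$G$-solid} if every $G$-Mori fiber space that is $G$-birational to it has a point as its base.
\end{enumerate}
The first property implies the second. In Picard rank greater than one, the candidates are known. We use the numbering of Mori and Mukai.

\begin{theorem}[{\cite[Theorem 1.2]{Prokhorov}}]\label{families}
A smooth $G$-Fano threefold $X$ with $\rank\Pic(X)>1$ belongs to one of the following eight families, where $W$ is a smooth divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$.
\begin{center}\small\upshape
\begin{tabular}{|c|c|l|}
\hline
Family & $(-K_X)^3$ & Description\\
\hline\hline
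2.6 & $12$ & (a) a divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$, or\\
 & & (b) a double cover of $W$ branched in a smooth anticanonical surface\\
2.12 & $20$ & the blow-up of $\PP^3$ in a sextic of genus $3$ cut out by cubics\\
2.21 & $28$ & the blow-up of a smooth quadric $Q\subset\PP^4$ in a rational normal quartic\\
2.32 & $48$ & $W$\\
3.1 & $12$ & a double cover of $(\PP^1)^3$ branched in a smooth $(2,2,2)$-surface\\
3.13 & $30$ & the blow-up of $W$ in a curve that both projections embed as a conic\\
3.27 & $48$ & $(\PP^1)^3$\\
4.1 & $24$ & a divisor of degree $(1,1,1,1)$ in $(\PP^1)^4$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The six families of degree greater than $12$ consist of rational threefolds. For $(\PP^1)^3$, large groups normalizing a torus were treated in \cite{CDK}, and Stor has recently settled all finite groups. We denote by $G_0$ the kernel of the action of $G$ on $\Pic(X)$, and we need the following part of Stor's result.

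\begin{theorem}[{\cite[Theorem 1.2, Section 6 and Appendix A]{Stor}}]\label{stor}
Let $X=(\PP^1)^3$ be a $G$-Fano threefold. If $G_0\cong\A_5$, then $X$ is not $G$-solid. Otherwise, one of the following holds:
\begin{enumerate}
\item $X$ is $G$-birationally superrigid;
\item $G$ normalizes a maximal torus, and its image in the Weyl group does not contain $\A_4$;
\item $G$ is solvable and $|G|\leq144$.
\end{enumerate}
\end{theorem}

Much less is known for the other seven families. The member of the family 2.12 with an action of $\Kl\times\bmu_2$ was studied in \cite{CLMP}, and we claim no novelty for that case. Actions of $\A_5$ on the quadric $Q$, which are closely related to the family 2.21, were studied in \cite{PZ}. The rationality of forms of these threefolds over non-closed fields is the subject of \cite{KP}.

Our main result covers all eight families.

\begin{theorem}\label{main}
Let $X$ be a smooth $G$-Fano threefold with $\rank\Pic(X)>1$. Suppose that
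\begin{equation}\label{hyp}
G\text{ is not solvable,}\qquad\text{or}\qquad |G|>192\text{ and }(-K_X)^3>12.
\end{equation}
Then $X$ is not $G$-solid in the following two cases:
\begin{enumerate}
\item $G$ normalizes a torus of dimension $1$ or $2$ in $\Aut(X)$;
\item $(-K_X)^3=48$ and $G_0\cong\A_5$.
\end{enumerate}
In all other cases, $X$ is $G$-birationally superrigid.
\end{theorem}

We also decide in which families superrigidity occurs.

\begin{theorem}\label{existence}
Each of the eight families in Theorem~\ref{families} contains a threefold that is $G$-birationally superrigid for some finite group $G$.
\end{theorem}

\begin{corollary}\label{maximal}
The group $\Bir(\PP^3)$ has maximal finite subgroups isomorphic to $\A_5\times\bmu_2$, $\A_5\times\Sg_3$ and $\A_4\times\Sg_4$, which act on members of the families 2.21, 3.13 and 4.1, respectively. It also has maximal finite subgroups of orders $336$, $432$ and $720$, which act on $W$.
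\end{corollary}

Theorem~\ref{main} falls short of a classification for all finite groups. Outside the family 3.27, it leaves open the solvable groups of order at most $192$ and the solvable groups in degree $12$. We do not claim that solidity and superrigidity coincide for them.

We follow the approach of Cheltsov and Shramov \cite{CS}, which is based on Nadel's vanishing theorem. Two observations make most of the usual enumeration of curves and orbits unnecessary. First, an isolated non-canonical point imposes four conditions on anticanonical sections; this is a three-dimensional form of the colength estimates in \cite{Zhuang}. Second, in four of the families the non-canonical centers are controlled by the orbits on a single curve (Theorem~\ref{criterion}). No computer calculations are used, apart from those behind Theorem~\ref{stor}.

Section~\ref{Preliminaries} contains the general lemmas. In Section~\ref{Groups} we find the groups that satisfy \eqref{hyp}, and in Section~\ref{Curves} we describe invariant curves of small degree. Theorem~\ref{main} is proved in Section~\ref{Rigidity}. Theorem~\ref{existence} and Corollary~\ref{maximal} are proved in Section~\ref{Examples}. Appendix A collects the results in a table.

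\section{Preliminaries}\label{Preliminaries}

The ground field is $\mathbb{C}$. Throughout, $X$ is a smooth $G$-Fano threefold and $d=(-K_X)^3$, so that
\[h^0(X,-K_X)=\frac d2+3.\]
A subvariety is \emph{$G$-irreducible} if its components form one $G$-orbit. Curves are reduced.

\subsection{$G$-birational geometry}

By a \emph{mobile pair} we mean a pair $(X,\lambda\M)$, where $\M$ is a $G$-invariant linear system without fixed components and $\lambda\M\sim_{\mathbb{Q}}-K_X$.

\begin{lemma}[{\cite[Corollary 3.3.3]{CS}}]\label{NF}
If every mobile pair on $X$ is canonical, then $X$ is $G$-birationally superrigid.
\end{lemma}

\begin{lemma}\label{nonsolid}
If there is a dominant $G$-equivariant rational map from $X$ to a curve or a surface whose general fiber is rationally connected, then $X$ is not $G$-solid. This is the case if $G$ normalizes a torus $T\subset\Aut(X)$ of dimension $1$ or $2$.
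\end{lemma}
\begin{proof}
Resolve the map equivariantly and run the $G$-equivariant Minimal Model Program over its target. For the second assertion, use the rational quotient of $X$ by $T$.
\end{proof}

\subsection{Singularities of log-pairs}

Fix a mobile pair $(X,\lambda\M)$ and general members $M_1,M_2\in\M$. We use the following standard facts.

\begin{lemma}[{see \cite[Exercise 6.18]{KSC} and \cite[Section 3]{Corti}}]\label{standard}
Let $\Gamma\subset X$ be an irreducible curve, let $P\in X$, and let $c>0$.
\begin{enumerate}
\item If $\Gamma$ is a non-canonical center of $(X,\lambda\M)$, then $\lambda\mult_\Gamma\M>1$.
\item If $(X,c\M)$ is not log canonical at the generic point of $\Gamma$, then $\mult_\Gamma(M_1\cdot M_2)>4/c^2$.
\item If $P$ is a non-canonical center of $(X,\lambda\M)$, then $\mult_P(M_1\cdot M_2)>4/\lambda^2$.
\end{enumerate}
\end{lemma}

For rational $0<c<2$, let $\J_c$ be the multiplier ideal of $(X,c\lambda\M)$. Nadel's vanishing theorem gives
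\begin{equation}\label{nadel}
H^1\bigl(X,\J_c\otimes\OO_X(-K_X)\bigr)=0.
\end{equation}
Call a $G$-irreducible curve \emph{special} if $(X,2\lambda\M)$ is not log canonical at its generic points. By Lemma~\ref{standard}(2), a special curve appears in $\lambda^2M_1\cdot M_2$ with coefficient greater than $1$. Hence
\begin{equation}\label{degree}
\sum_{\Gamma\text{ special}}(-K_X\cdot\Gamma)<d.
\end{equation}

\begin{lemma}\label{centers}
Let $Z$ be the $G$-orbit of a non-canonical center of $(X,\lambda\M)$. Then either $Z$ is contained in a special curve, or $Z$ is finite and $4|Z|\leq h^0(X,-K_X)$.
\end{lemma}
\begin{proof}
There is an exceptional divisor $F$ over $X$, centered at a component of $Z$, such that $\lambda\ord_F\M>A-1$, where $A\geq2$ is the log discrepancy of $F$ with respect to $X$. Then
\[2\lambda\ord_F\M>2A-2\geq A.\]
So if $Z$ is a curve, it is special.

Suppose that the center of $F$ is a point $P$ that lies on no special curve. Choose $c<2$ such that $c\lambda\ord_F\M>2A-2$. The pair $(X,c\lambda\M)$ is Kawamata log terminal in a punctured neighborhood of $P$, and every germ $f\in\J_c$ at $P$ satisfies
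\[\ord_Ff>c\lambda\ord_F\M-A>A-2.\]
In particular, $f$ is not a unit. It is not part of a system of local coordinates $f,y,z$ either, since this would give $A\geq\ord_F(fyz)\geq\ord_Ff+2$. Thus $\J_c\subset\mathfrak{m}_P^2$. Therefore each point of $Z$ supports a connected component of length at least $4$ of the subscheme defined by $\J_c$. The inequality now follows from \eqref{nadel}.
\end{proof}

\begin{lemma}\label{genus}
If there is exactly one special curve $\Gamma$, then
\[-K_X\cdot\Gamma+\chi(\OO_\Gamma)\leq h^0(X,-K_X).\]
\end{lemma}
\begin{proof}
Let $c<2$ be the log canonical threshold of $\lambda\M$ at the generic points of $\Gamma$. At these points, $\J_c$ equals the ideal $\mathcal{I}_\Gamma$. Every curve in the zero locus of $\J_c$ is a component of a special curve, so $\mathcal{I}_\Gamma/\J_c$ has finite support. By \eqref{nadel}, we get $H^1(X,\mathcal{I}_\Gamma(-K_X))=0$. Hence
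\[\chi\bigl(\OO_\Gamma(-K_X)\bigr)\leq h^0\bigl(\OO_\Gamma(-K_X)\bigr)\leq h^0(X,-K_X).\qedhere\]
\end{proof}

\subsection{Notation and basic geometry}

From now on, $X$ is as in Theorem~\ref{families} and $\rho=\rank\Pic(X)$. We refer to \cite{Prokhorov} and \cite{KP} for the following facts. The nef cone of $X$ has $\rho$ extremal rays, with primitive generators $H_1,\dots,H_\rho$. The sum of these generators is $-K_X$ if $d\neq48$, and $-\frac12K_X$ if $d=48$. The group $G/G_0$ permutes them faithfully and transitively. Since $\rho\leq4$, the group $G$ is solvable if and only if $G_0$ is. Every extremal contraction of $X$ is $G_0$-equivariant.

In the families 2.6 and 2.32, the divisors $H_i$ define morphisms $\pi_i\colon X\to\PP^2$, and $\pi=(\pi_1,\pi_2)$ is finite. In the family 2.6, each $\pi_i$ is a conic bundle whose discriminant is a reduced sextic.

In the family 4.1, forgetting the first factor presents $X$ as the blow-up of $(\PP^1)^3$ in an elliptic curve, which is the complete intersection of two $(1,1,1)$-divisors. So in four families $X$ is the blow-up of a smooth curve $C$. Let $E$ be the exceptional divisor, let $\ell$ be a fiber of $E\to C$, and let $G_E\supset G_0$ be the stabilizer of $E$. Then $G_E$ acts on $C$, we have $-K_X\cdot\ell=1$, and the numerical data are as follows:
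\begin{equation}\label{numbers}
\begin{array}{|c||c|c|c|c|}
\hline
\text{Family}&2.12&2.21&3.13&4.1\\
\hline
K_X^2\cdot E&20&14&10&12\\
h^0(X,-K_X)&13&17&18&15\\
\hline
\end{array}
\end{equation}

\section{Groups}\label{Groups}

We recall the classical description of finite subgroups of $\PGL_3$ and of their invariants; see \cite{Blichfeldt} and \cite[Section 4]{DI}. Such a subgroup is reducible, imprimitive or primitive. An imprimitive group has a diagonal normal subgroup with quotient $\bmu_3$ or $\Sg_3$. Up to conjugation, the primitive groups are $\A_5$, $\Kl$, $\A_6$, the Hessian group $\mathfrak{H}$ of order $216$, and two subgroups of $\mathfrak{H}$ of orders $36$ and $72$.

\begin{lemma}[{\cite{Blichfeldt,DI}}]\label{plane}
The following holds in $\PP^2$.
\begin{enumerate}
\item Orbits of $\A_5$ have length at least $6$. The only invariant curve of degree at most $5$ is a conic.
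\item Orbits of $\Kl$ have length at least $21$. The $\Kl$-irreducible curves of degree at most $11$ are the Klein quartic and its Hessian, which is a smooth sextic. Orbits on the Klein quartic have length at least $24$.
\item Orbits of $\A_6$ have length at least $36$. The only invariant curve of degree at most $11$ is a smooth sextic.
\item The group $\mathfrak{H}$ has nine involutions, and no two of them commute. Their isolated fixed points form the only orbit of length at most $11$. The invariant curves of degree at most $11$ are a smooth sextic and the union of the nine lines fixed pointwise by the involutions.
\end{enumerate}
\end{lemma}

The groups in (2)--(4) preserve no conic. Hence they have no non-zero semi-invariant bilinear form: its symmetric part would define an invariant conic, and the kernel of its skew part would be a fixed point. In other words, for these groups there is no equivariant isomorphism between $\PP^2$ and the dual plane.

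In the rest of this section we assume \eqref{hyp}.

\begin{proposition}\label{groupsW}
Let $X=W$. Then either $G$ normalizes a torus of dimension $1$ or $2$, or $G_0\subset\PGL_3$ is one of the primitive groups $\A_5$, $\Kl$, $\A_6$ and $\mathfrak{H}$.
\end{proposition}
\begin{proof}
Suppose that $G_0$ contains a non-trivial reducible subgroup $B$ that is normal in $G$. The three-dimensional representation of a lift of $B$ is not isotypic. So the connected centralizer of $B$ in $\PGL_3$ has a central torus of dimension $1$ or $2$ as its connected center, and $G$ normalizes this torus.

If $G_0$ is reducible, take $B=G_0$. If $G_0$ is imprimitive with diagonal subgroup $D$, then it is solvable, so $|G_0|>96$. Take $B=D\cap gDg^{-1}$ with $g\in G\setminus G_0$. This subgroup has index at most $36$ in $G_0$, so it is non-trivial. Finally, the primitive groups of orders $36$ and $72$ are excluded by \eqref{hyp}.
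\end{proof}

\begin{proposition}\label{groupsrational}
Let $X$ belong to the family 2.21 or 3.13. Then either $G$ normalizes a one-dimensional torus, or $G_0\cong\A_5$. In the latter case, $G_0$ acts faithfully on $C\cong\PP^1$, and its orbits on $X$ have length at least $5$.
\end{proposition}
\begin{proof}
The action of $\Aut(C)=\PGL_2$ extends uniquely to $\PP^4$, respectively to both factors of $\PP^2\times\PP^2$. The kernel $N$ of the action of $\Aut(X)$ on $\Pic(X)$ is the stabilizer in $\PGL_2$ of $Q$, respectively of $W$. The equation of this hypersurface lies in $\Sym^4\oplus\Sym^0$, respectively in $\Sym^2\otimes\Sym^2$. In both representations, the weights of a maximal torus of $\PGL_2$ lie between $-2$ and $2$. So if $N$ contains an element of finite order at least $5$, it contains the maximal torus through this element.

If $G_0\not\cong\A_5$, then $|G_0|>32$. Thus $G_0$ is cyclic or dihedral, and it has a characteristic cyclic subgroup of order greater than $16$. The connected centralizer of this subgroup in $N$ is a one-dimensional torus normalized by $G$. If $G_0\cong\A_5$, then it has no fixed points in $\PP^4$, respectively in $\PP^2$, and its proper subgroups have index at least $5$.
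\end{proof}

\begin{proposition}\label{groups212}
Let $X$ belong to the family 2.12. Then $G_0\cong\Kl$, its orbits on $C$ have length at least $24$, and its orbits on $X$ have length at least $7$.
\end{proposition}
\begin{proof}
The group $G_0$ acts faithfully on the curve $C$ of genus $3$, and it is non-solvable or of order greater than $96$. Hence $C$ is the Klein curve and $G_0=\Aut(C)$. A fixed point in $\PP^3$ would give an invariant plane, which would meet $C$ in at most $6$ points. So there are no fixed points. Proper subgroups of $\Kl$ have index at least $7$.
\end{proof}

\begin{proposition}\label{groups41}
Let $X$ belong to the family 4.1. Then $G_0\cong\A_4$ and $G/G_0\cong\Sg_4$. The $G_E$-orbits on $C$ have length at least $12$, and the $G$-orbits on $X$ have length at least $4$.
\end{proposition}
\begin{proof}
The projections $C\to\PP^1$ are given by line bundles $L_2,L_3,L_4$ of degree $2$. These are pairwise non-isomorphic. Indeed, if $L_2\cong L_3$, then $C$ lies in a divisor of degree $(1,1,0)$, which is then a fixed component of the pencil of $(1,1,1)$-divisors through $C$. It follows that $G_E$ acts faithfully on $C$.

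The group $G_0$ preserves each $L_i$. Therefore its translations lie in $C[2]$, and its image $\bmu_k$ in the automorphism group of $\Pic^0(C)$ fixes at least three points. This forces $k\leq3$. In particular, $G$ is solvable, so $|G|>192$ and $|G_0|>8$. We conclude that $G_0=C[2]\rtimes\bmu_3\cong\A_4$ and $G/G_0\cong\Sg_4$.

Now $|G_E|=72$, while the stabilizer of a point of an elliptic curve has order at most $6$. This gives the bound for the orbits on $C$. The group $G_0$ does not contain the involution of the double cover $C\to\PP^1$, so it acts faithfully on this $\PP^1$, with orbits of length at least $4$.
\end{proof}

\begin{proposition}\label{groups12}
Let $d=12$. Then $X$ belongs to the family 2.6, and $G_0$ acts on the target of each $\pi_i$ through one of the groups $\A_5$, $\Kl$ and $\A_6$.
\end{proposition}
\begin{proof}
By \eqref{hyp}, the group $G_0$ is not solvable. Suppose that $X$ belongs to the family 3.1. The image $K$ of $G_0$ in $\PGL_2^3$ is a subdirect product of three copies of $\A_5$. So $K$ is perfect, and it either contains one of the three factors or is isomorphic to $\A_5$. The equation of the branch surface is a $K$-invariant vector in a tensor product of three irreducible representations of dimension $3$. There is no such vector in the first case. In the second case, two of the three representations are isomorphic to the same $V$, and $V\otimes V$ is the sum of $V$ and irreducible representations of dimensions $1$ and $5$. Hence the third one is also $V$, and the invariant vector is unique. It defines the union of the three diagonals in $(\PP^1)^3$, which is singular. This is a contradiction.

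So $X$ belongs to the family 2.6. The two images of $G_0$ in $\PGL_3$ are isomorphic and non-solvable. If they were reducible, they would contain the binary icosahedral subgroup of $\GL_2$. This group has no invariant binary forms of degree between $1$ and $11$, so it preserves no reduced sextic. Since the discriminant of $\pi_i$ is such a sextic, the images are primitive.
\end{proof}

\section{Curves}\label{Curves}

In view of \eqref{degree}, we only need the $G$-irreducible curves $\Gamma$ with $-K_X\cdot\Gamma<d$. Three families require a description of them.

\subsection{The family 2.6}

\begin{proposition}\label{curves26}
Let $X$ belong to the family 2.6, let $G$ be non-solvable, and let $\Gamma$ be a $G$-irreducible curve with $-K_X\cdot\Gamma<12$. Then $\Gamma$ is isomorphic to the Klein quartic, $G_0$ acts on it through $\Kl$, and $-K_X\cdot\Gamma=8$. Moreover, $\Gamma$ is a scheme-theoretic intersection of anticanonical divisors.
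\end{proposition}
\begin{proof}
We have $H_1\cdot\Gamma=H_2\cdot\Gamma\leq5$. If $\pi_1$ contracted a component of $\Gamma$, it would contract at least six of them, by Proposition~\ref{groups12} and Lemma~\ref{plane}, and we would get $H_2\cdot\Gamma\geq6$. So neither projection contracts a component. By Lemma~\ref{plane}, the curves $\pi_i(\Gamma)$ are either two $\A_5$-invariant conics or two Klein quartics.

In the first case, $\pi(\Gamma)$ is a curve of bidegree $(1,1)$ or $(2,2)$ on the product of the conics. Its equation, or the square of its equation, is a semi-invariant bilinear form on $\PP^2\times\PP^2$. By Schur's lemma, we can identify the two planes $G_0$-equivariantly. Let $q$ be the invariant quadratic form. The invariant forms of bidegree $(1,1)$ are spanned by $q(x,y)$, and those of bidegree $(2,2)$ by $q(x)q(y)$ and $q(x,y)^2$. Hence $X$ in case (a), and the branch surface in case (b), is singular along the curve $\{x=y,\ q(x)=0\}$. This is impossible.

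In the second case, each $\pi_i$ maps $\Gamma$ isomorphically onto a Klein quartic. An isomorphism of smooth plane quartics is linear. So we can identify the two planes $G_0$-equivariantly in such a way that $\pi(\Gamma)$ lies in the diagonal $\Delta$. Case (b) cannot occur, because the equation of $W$ would be a semi-invariant bilinear form. In case (a), we have $\Delta\not\subset X$, since $H_1^2\cdot D$ is even for every divisor $D$ on $X$. Thus $X\cap\Delta$ is a plane quartic, so it equals $\Gamma$. It remains to note that $\Delta$ is cut out by forms of bidegree $(1,1)$.
\end{proof}

\subsection{The family 2.32}

\begin{proposition}\label{curvesW}
Let $X=W$, let $G_0$ be $\Kl$, $\A_6$ or $\mathfrak{H}$, and let $\Gamma$ be a $G$-irreducible curve with $-K_X\cdot\Gamma<48$. Then $G_0=\mathfrak{H}$, the curve $\Gamma$ is a disjoint union of smooth rational curves, and $-K_X\cdot\Gamma\geq36$.
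\end{proposition}
\begin{proof}
We have $-K_X\cdot\Gamma=4H_i\cdot\Gamma$, so $H_i\cdot\Gamma\leq11$. Let $\Gamma_0$ be the $G_0$-orbit of a component of $\Gamma$. Each $\pi_i(\Gamma_0)$ is an orbit of length at most $11$ or a $G_0$-irreducible curve of degree at most $11$.

The two projections cannot both map $\Gamma_0$ birationally onto smooth curves of degree $4$ or $6$. Indeed, the resulting isomorphism of plane curves would be linear, and it would identify $\PP^2$ equivariantly with the dual plane. By Lemma~\ref{plane}, this excludes $\A_6$.

Let $G_0=\Kl$. Each projection maps $\Gamma_0$ birationally onto the sextic, or with degree at most $2$ onto the Klein quartic. Since $G_0$ has no subgroups of index $2$, the curve $\Gamma_0$ is irreducible. By the previous paragraph, its normalization $\widetilde\Gamma_0$ is a double cover of one of the two Klein quartics. The number of branch points is $0$ or at least $24$, so the genus of $\widetilde\Gamma_0$ is neither $3$ nor $10$. Hence both projections are double covers of Klein quartics.

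Take $g\in G_0$ of order $7$. Its three fixed points on the first quartic are permuted by the normalizer of $\langle g\rangle$, so the weights of $g$ on their tangent lines form a coset of the group of squares in $\mathbb{F}_7^*$. The action on the dual plane is the complex conjugate one, and $-1$ is not a square in $\mathbb{F}_7$. So the second quartic gives the other coset. On the other hand, $g$ has a fixed point on $\widetilde\Gamma_0$, say with weight $w$, and the weight at each of its two images is $w$ or $2w$. This is a contradiction, because $2$ is a square in $\mathbb{F}_7$.

Let $G_0=\mathfrak{H}$. If one projection of $\Gamma_0$ is the sextic, then $\Gamma_0$ is irreducible, so the other one is also the sextic, which we have excluded. Therefore one of the projections maps $\Gamma_0$ birationally onto the union of the nine lines. This gives $-K_X\cdot\Gamma\geq36$, and it shows that every component of $\Gamma$ is a smooth rational curve fixed pointwise by an involution in $G_0$. The fixed locus of an involution on $W$ is smooth and one-dimensional. Two different involutions have no common fixed point, since a finite subgroup of $\PGL_3$ that fixes a flag is abelian. Thus the components of $\Gamma$ are disjoint.
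\end{proof}

\subsection{The family 2.21}\label{sec221}

Let $X$ belong to the family 2.21, and let $G_0\cong\A_5$. Identify $\PP^4$ with the space of binary quartics, so that $C$ consists of the fourth powers. The quadrics through $C$ form the representation $\Sym^4\oplus\Sym^0$, whose first summand is irreducible for $\A_5$. Hence $Q$ is the $\PGL_2$-invariant quadric. It is the union of the orbits of $x^4$ and $x^3y$ and of an open orbit $U\cong\PGL_2/\A_4$, which consists of the quartics whose roots form a regular tetrahedron up to $\PGL_2$.

The group $\PGL_2$ has trivial center and no outer algebraic automorphisms, and it has index $2$ in $\Aut(X)$. So $\Aut(X)=\PGL_2\times\langle\sigma\rangle$ for an involution $\sigma$. Since $\A_5$ is a maximal finite subgroup of $\PGL_2$, we get $G=\A_5\times\langle\sigma\rangle$. Put $E'=\sigma(E)$, and let $H_1$ be the pull-back of a hyperplane section of $Q$. Then
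\[U=X\setminus(E\cup E'),\qquad E\sim2H_1-H_2,\qquad E'\sim2H_2-H_1.\]
The involution $\sigma$ acts freely on $U$, because it commutes with $\PGL_2$. The stabilizer in $\Aut(X)$ of a point of $U$ has order $24$. Therefore
\begin{equation}\label{stabilizers}
\text{for }P\in U,\text{ the stabilizer }G_P\text{ is isomorphic to a subgroup of }\A_5\text{ of order dividing }12.
\end{equation}

\begin{proposition}\label{curves221}
Let $\Gamma\not\subset E\cup E'$ be a $G$-irreducible curve with $-K_X\cdot\Gamma<28$. Then $-K_X\cdot\Gamma=24$ and $\chi(\OO_\Gamma)>-7$.
\end{proposition}
\begin{proof}
We have $E\cdot\Gamma=H_1\cdot\Gamma=\frac12(-K_X\cdot\Gamma)<14$. The $\A_5$-orbits on $C$ have lengths $12$, $20$, $30$ and $60$. Hence $E\cdot\Gamma=12$, and $\Gamma$ meets $E$ transversally in one $\A_5$-orbit of length $12$. The same holds for $E'$. In particular, all singular points of $\Gamma$ lie in $U$.

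Suppose that $\Gamma$ is not $\A_5$-irreducible. Then $\Gamma=\Gamma_0\cup\sigma(\Gamma_0)$, where $\Gamma_0$ is $\A_5$-irreducible, $E\cdot\Gamma_0=0$ and $E'\cdot\Gamma_0=12$. Since $3H_1\sim2E+E'$, the images of $\Gamma_0$ and $\sigma(\Gamma_0)$ in $\PP^4$ have degrees $4$ and $8$. The curve $\Gamma_0$ has at most four components, so it is irreducible. It spans $\PP^4$, so it is a rational normal quartic. Such a curve is cut out by quadrics, which gives $|\Gamma_0\cap\sigma(\Gamma_0)|\leq16$. By \eqref{stabilizers}, the $\A_5$-orbits in $\Gamma_0\cap U$ have length at least $20$. So the two curves are disjoint, and $\chi(\OO_\Gamma)=2$.

Now let $\Gamma$ be $\A_5$-irreducible. Choose coordinates such that $\A_5$ lies in the group of rotations of the Riemann sphere and contains the diagonal subgroup $\bmu_5$. Let $\Lambda$ be the component of $\Gamma$ that meets $E$ over $[x^4]$. It is $\bmu_5$-invariant, so $\Gamma$ has $12$, $6$ or $1$ components. The group $\bmu_5$ acts on the five monomials by distinct characters, so the span of the image of $\Lambda$ in $\PP^4$ is generated by monomials.

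\begin{enumerate}
\item There are $12$ components. The image of $\Lambda$ is a line in $Q$ that passes through $[x^4]$ and meets $U$, so it is $\langle x^4,xy^3\rangle$. It is fixed pointwise by the rotation of order $3$ about the axis of $\bmu_5$. It does not meet $\langle y^4,x^3y\rangle$, the other line with the same axis. If two components with different axes met, the two rotations would generate the stabilizer $\A_4$ of a point of $U$. But the angle $\theta$ between threefold axes of a tetrahedron has $\cos^2\theta=\frac19$, while for fivefold axes of an icosahedron $\cos^2\theta=\frac15$. Hence $\chi(\OO_\Gamma)=12$.

\item There are $6$ components. The image of $\Lambda$ is a conic invariant under the dihedral group of order $10$, so it lies in $\langle x^4,x^2y^2,y^4\rangle$. It is fixed pointwise by the rotation of order $2$ about the axis of $\bmu_5$. Involutions in $\A_4$ commute, whereas two fivefold axes are not orthogonal. So the components are again disjoint, and $\chi(\OO_\Gamma)=6$.

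\item The curve $\Gamma$ is irreducible. Then $G$ acts faithfully on it. Its image is a non-degenerate curve of degree $12$ in $\PP^4$, so $p_a(\Gamma)\leq15$ by Castelnuovo's bound. Suppose that $P$ is a singular point of $\Gamma$. Its orbit has length at most $15$, so \eqref{stabilizers} gives $G_P\cong\A_4$. Then the orbit has length $10$, so $P$ is a node or a cusp. Thus $\A_4$ fixes a point of the normalization of $\Gamma$, which is impossible for a non-cyclic group.

Hence $\Gamma$ is smooth, of genus $g\leq15$. Suppose that $g\geq8$. The set $\Gamma\setminus U$ is one $G$-orbit of length $12$ or $24$. By \eqref{stabilizers}, the other non-trivial stabilizers have order $2$ or $3$; let $i$ and $j$ be the numbers of the corresponding orbits. If $h$ is the genus of $\Gamma/G$, then
\[14\leq2g-2=120(2h-2)+r+60i+80j\leq28,\qquad r\in\{96,108\}.\]
The only solution is $h=0$, $i=0$, $j=2$. So $\Gamma\to\Gamma/G\cong\PP^1$ has three branch points, and $G$ is generated by two elements of order $3$. This is false for $\A_5\times\bmu_2$. Therefore $g\leq7$ and $\chi(\OO_\Gamma)\geq-6$.\qedhere
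\end{enumerate}
\end{proof}

\section{Birational rigidity}\label{Rigidity}

In each proof of superrigidity below, we assume that some mobile pair $(X,\lambda\M)$ is not canonical, we let $Z$ be the $G$-orbit of a non-canonical center, and we reach a contradiction. Lemma~\ref{NF} then applies.

\subsection{$G$-birational superrigidity of the blow-ups}

Let $X$ belong to one of the families in \eqref{numbers}, and let $n$ be the smallest length of a $G_E$-orbit on $C$.

\begin{lemma}\label{onE}
Suppose that there is a nef divisor $D$ on $X$ such that $D\cdot\ell=1$ and $-K_X\cdot D\cdot E\leq n$. Then $E$ contains no non-canonical center of a mobile pair.
\end{lemma}
\begin{proof}
Fix a fiber $\ell$. For a general $M\in\M$, write $\lambda M|_E=\nu\ell+R$, where the support of $R$ does not contain $\ell$. Since $\M$ is invariant, every fiber in the $G_E$-orbit of $\ell$ appears in $\lambda M|_E$ with coefficient $\nu$. Intersecting with $D$, we get $n\nu\leq-K_X\cdot D\cdot E$, so $\nu\leq1$.

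We also have $R\cdot\ell=-K_X\cdot\ell=1$. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(E,\ell+R)$ is log canonical near $\ell$, and hence so is $(E,\lambda M|_E)$. By inversion of adjunction again, $(X,E+\lambda\M)$ is log canonical near $\ell$. This holds for every fiber. So a divisor $F$ over $X$ with center in $E$ has log discrepancy at least $\ord_FE\geq1$ with respect to $(X,\lambda\M)$.
\end{proof}

\begin{theorem}\label{criterion}
Suppose that $n\geq K_X^2\cdot E$, and that every $G$-orbit on $X$ has length greater than $\frac14h^0(X,-K_X)$. Then $X$ is $G$-birationally superrigid.
\end{theorem}
\begin{proof}
By Lemma~\ref{onE} with $D=-K_X$, no component of $Z$ lies in $E$. By Lemma~\ref{centers}, there is a special curve $\Gamma\supset Z$, and then no component of $\Gamma$ lies in $E$. The numerical class of $\Gamma$ is $G$-invariant, so it is proportional to $K_X^2$. By \eqref{degree},
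\[0<E\cdot\Gamma=\frac{-K_X\cdot\Gamma}{d}\,K_X^2\cdot E<n.\]
Thus the image of $\Gamma\cap E$ in $C$ is a non-empty $G_E$-invariant set with fewer than $n$ points, which is a contradiction.
\end{proof}

\begin{corollary}\label{three}
Assume \eqref{hyp}. If $X$ belongs to the family 2.12 or 4.1, or if $X$ belongs to the family 3.13 and $G_0\cong\A_5$, then $X$ is $G$-birationally superrigid.
\end{corollary}
\begin{proof}
By Propositions~\ref{groups212}, \ref{groups41} and~\ref{groupsrational}, the number $n$ is at least $24$, $12$ and $12$, respectively, and the orbits on $X$ have length at least $7$, $4$ and $5$. Compare these bounds with \eqref{numbers} and apply Theorem~\ref{criterion}.
\end{proof}

In the family 2.21 we have $n=12<14$, so a separate argument is needed.

\begin{theorem}\label{rigid221}
If $X$ belongs to the family 2.21 and $G_0\cong\A_5$, then $X$ is $G$-birationally superrigid.
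\end{theorem}
\begin{proof}
We use the notation of Subsection~\ref{sec221}. We have $H_2\cdot\ell=1$, $H_i^3=2$ and $H_1^2\cdot H_2=H_1\cdot H_2^2=4$, so
\[-K_X\cdot H_2\cdot E=(H_1+H_2)\cdot H_2\cdot(2H_1-H_2)=10\leq12.\]
By Lemma~\ref{onE}, we get $Z\not\subset E\cup E'$. The orbits on $X$ have length at least $5$, and $h^0(X,-K_X)=17$. So Lemma~\ref{centers} gives a special curve $\Gamma\not\subset E\cup E'$. By Proposition~\ref{curves221}, we have $-K_X\cdot\Gamma=24$ and $\chi(\OO_\Gamma)>-7$.

By \eqref{degree}, a second special curve $\Gamma'$ would satisfy $2H_1\cdot\Gamma'=-K_X\cdot\Gamma'<4$. Its push-forward would be an $\A_5$-invariant line in $\PP^4$, which does not exist. So Lemma~\ref{genus} applies and gives $24+\chi(\OO_\Gamma)\leq17$, a contradiction.
\end{proof}

\subsection{$G$-birational superrigidity in the families 2.6 and 2.32}

\begin{theorem}\label{rigid26}
If $X$ belongs to the family 2.6 and $G$ is not solvable, then $X$ is $G$-birationally superrigid.
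\end{theorem}
\begin{proof}
By Proposition~\ref{groups12} and Lemma~\ref{plane}, the orbits on $X$ have length at least $6$, while $h^0(X,-K_X)=9$. So $Z$ lies on a special curve $\Gamma$, which is described by Proposition~\ref{curves26}.

Let $Y\to X$ be the blow-up of $\Gamma$, with exceptional divisor $F$. Then $-K_Y$ is base-point-free, and
\[(-K_Y)^3=12-16+4=0,\qquad K_Y^2\cdot F=8-4=4.\]
Put $\mu=\lambda\mult_\Gamma\M$. The proper transform of $\lambda\M$ has class $-K_Y+(1-\mu)F$. Intersecting it with $K_Y^2$, we get $\mu\leq1$. By Lemma~\ref{standard}(1), the center $Z$ is an orbit on $\Gamma$, so $|Z|\geq24$.

Write $\lambda^2M_1\cdot M_2=m\Gamma+\Omega$, where the support of $\Omega$ does not contain $\Gamma$. Then $8m\leq12$. A general anticanonical divisor $S$ through $\Gamma$ contains no component of $\Omega$. By Lemma~\ref{standard}(3),
\[12\geq S\cdot\Omega\geq\sum_{P\in Z}\mult_P\Omega>24(4-m)\geq60,\]
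a contradiction.
\end{proof}

\begin{theorem}\label{rigidW}
If $X=W$ and $G_0$ is $\Kl$, $\A_6$ or $\mathfrak{H}$, then $X$ is $G$-birationally superrigid.
\end{theorem}
\begin{proof}
By Lemma~\ref{plane}, the orbits on $X$ have length at least $9$, while $h^0(X,-K_X)=27$. So there is a special curve $\Gamma$. By Proposition~\ref{curvesW} and \eqref{degree}, it is unique, and $-K_X\cdot\Gamma+\chi(\OO_\Gamma)>36$. This contradicts Lemma~\ref{genus}.
\end{proof}

\subsection{Non-$G$-birationally superrigid cases}

\begin{proposition}\label{WA5}
If $X=W$ and $G_0\cong\A_5$, then $X$ is not $G$-solid.
\end{proposition}
\begin{proof}
Use the invariant conic to write $W=\{x\cdot y=0\}$. The $\A_5$-module $H^0(W,H_1+H_2)$ is the sum of irreducible modules of dimensions $3$ and $5$. Hence $G$ preserves the first one, which defines the map $(x,y)\mapsto x\times y$ to $\PP^2$. The fiber over a general point $z$ is the rational curve $\{(x,x\times z)\mid x\cdot z=0\}$. Apply Lemma~\ref{nonsolid}.
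\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (1), the threefold $X$ is not $G$-solid by Lemma~\ref{nonsolid}. In case (2), this follows from Proposition~\ref{WA5} and Theorem~\ref{stor}. Assume that neither case holds.

If $d=12$, apply Proposition~\ref{groups12} and Theorem~\ref{rigid26}. For the families 2.12, 2.21, 3.13 and 4.1, apply Proposition~\ref{groupsrational}, Corollary~\ref{three} and Theorem~\ref{rigid221}. For $W$, apply Proposition~\ref{groupsW} and Theorem~\ref{rigidW}.

Finally, let $X=(\PP^1)^3$. The third alternative of Theorem~\ref{stor} contradicts \eqref{hyp}. In the second alternative, the image of $G$ in the Weyl group $\bmu_2^3\rtimes\Sg_3$ contains an element of order $3$ and meets $\bmu_2^3$ in a subgroup of $\{\pm1\}$. So it has a normal subgroup of order $3$. The one-dimensional subtorus fixed by this subgroup is normalized by $G$, contrary to our assumption. Thus $X$ is $G$-birationally superrigid.
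\end{proof}

\section{Examples}\label{Examples}

\begin{proof}[Proof of Theorem~\ref{existence}]
For seven of the families, we give a $G$-Fano threefold that is superrigid by the results of Section~\ref{Rigidity}.

\emph{Family 2.6.} Let $f$ be the equation of the Klein quartic, and let $X$ be given by
\[\sum_{i,j}\frac{\partial^2f}{\partial x_i\partial x_j}(x)\,y_iy_j=0.\]
This equation is symmetric in $x$ and $y$. The discriminant of $\pi_1$ is the Hessian of $f$, which is smooth, so $X$ is smooth. Take $G=\Kl\times\bmu_2$.

\emph{Family 2.12.} Take the $G$-Fano threefold with $G=\Kl\times\bmu_2$ from \cite{CLMP}.

\emph{Family 2.21.} Let $Q$ be the $\PGL_2$-invariant quadric. The Hessian of binary quartics is given by the quadrics through $C$, and it sends a tetrahedron to the dual one. So it defines a birational involution of $Q$ whose graph is $X$. This involution lifts to $X$, commutes with $\PGL_2$, and interchanges $H_1$ and $H_2$. Take $G=\A_5\times\bmu_2$.

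\emph{Family 2.32.} Let $G_0$ be $\Kl$, $\mathfrak{H}$ or $\A_6$, and let $G$ be its normalizer in $\Aut(W)=\PGL_3\rtimes\bmu_2$. Each of the three groups is unique up to conjugation in $\PGL_3$ and is its own normalizer there. Hence $G/G_0\cong\bmu_2$, and $G$ interchanges $H_1$ and $H_2$.

\emph{Family 3.13.} Take $X=\{x\cdot y=y\cdot z=z\cdot x=0\}\subset(\PP^2)^3$, which is smooth by the Jacobian criterion, and $G=\A_5\times\Sg_3$.

\emph{Family 3.27.} Take $G=\A_5^3\rtimes\Sg_3$.

\emph{Family 4.1.} Let $X\subset(\PP^1)^4$ be defined by the full polarization of $f=x^4+4xy^3$. The roots of $f$ form a tetrahedron, so $X$ is invariant under $G=\A_4\times\Sg_4$. Suppose that $(p_1,\dots,p_4)$ is a singular point of $X$, and regard the $p_i$ as linear forms in $\partial_x,\partial_y$. Then the product of any three of them annihilates $f$, so it lies in the pencil $\langle\partial_x^2\partial_y,\ \partial_x^3-\partial_y^3\rangle$. If $p_1\neq p_2$, this pencil is spanned by $p_1p_3p_4$ and $p_2p_3p_4$, although it has no common factor. So all the $p_i$ coincide. But the pencil contains no cube. Thus $X$ is smooth.

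\emph{Family 3.1.} Here we use the group $G_{48,50}$ and its invariant net from \cite[Section 4]{Stor}. Let $V_4\subset\PGL_2$ be generated by $[x:y]\mapsto[-x:y]$ and $[x:y]\mapsto[y:x]$. The group $G_{48,50}$ is generated by the cyclic permutation of the factors of $(\PP^1)^3$ and by the triples $(g_1,g_2,g_3)\in V_4^3$ with $g_1g_2g_3=1$. It preserves every member of the net spanned by
\[f_1=x_1^2x_2^2x_3^2+x_1^2y_2^2y_3^2+y_1^2x_2^2y_3^2+y_1^2y_2^2x_3^2,\qquad f_2=f_1(y,x),\qquad f_3=x_1y_1x_2y_2x_3y_3.\]
The base locus consists of eight points on each of the six components of $\{f_3=0\}$. These $48$ points are distinct, and $48$ is the intersection number of three $(2,2,2)$-divisors. So the base scheme is reduced, and a general member is smooth. Let $X$ be the double cover branched in it, and let $G$ be the preimage of $G_{48,50}$ in $\Aut(X)$.

The group $G_0$ acts on the product of any two factors as $V_4\times V_4$, whose orbits have length at least $4$. Since $h^0(X,-K_X)=9$, Lemma~\ref{centers} and \eqref{degree} show that it is enough to exclude an invariant curve $\Gamma$ with $H_i\cdot\Gamma=a\leq3$ for all $i$. The push-forward of $\Gamma$ to a product of two factors is a $V_4\times V_4$-invariant divisor of bidegree $(a,a)$. There are none for odd $a$, and for $a=2$ they are sums of rulings. So every component of $\Gamma$ is contracted by one of the three projections to $\PP^1\times\PP^1$. Its $G_0$-orbit then has at least four members, which gives $a\geq4$. Thus $X$ is $G$-birationally superrigid.
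\end{proof}

\begin{proof}[Proof of Corollary~\ref{maximal}]
Let $(X,G)$ be one of the above examples in the families 2.21, 2.32, 3.13 and 4.1. By Section~\ref{Groups}, the group $G$ is a maximal finite subgroup of $\Aut(X)$. We have shown that every mobile pair on $X$ is canonical.

Let $G'\subset\Bir(X)$ be a finite group containing $G$. It acts biregularly on a $G'$-Mori fiber space $X'$ birational to $X$. By Lemma~\ref{nonsolid}, the base is a point, so $X'$ is a terminal Fano threefold. Run the $G$-equivariant Minimal Model Program on a $G\mathbb{Q}$-factorialization of $X'$. By superrigidity it ends at $X$, so $X'\dashrightarrow X$ is a birational contraction.

Let $F$ be the sum of the divisors that this map contracts, and suppose that $F\neq0$. For large and divisible $k$, the system $|-kK_{X'}-F|$ has no fixed components. Let $\M\subset|-kK_X|$ be its transform. The components of $F$ have discrepancy $-\frac1k$ with respect to the mobile pair $(X,\frac1k\M)$, which is impossible. So the two Fano threefolds are isomorphic in codimension one, and hence $X'\dashrightarrow X$ is an isomorphism. Therefore $G'\subset\Aut(X)$ and $G'=G$.
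\end{proof}

\section*{Appendix A. The final table}

The table covers all pairs $(X,G)$ that satisfy \eqref{hyp} and for which $G$ normalizes no torus of dimension $1$ or $2$. There are no such pairs in the family 3.1.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Family & $G_0$ & $|G|$ & Result & Proof\\
\hline\hline
2.6 & non-solvable & & superrigid & Thm~\ref{rigid26}\\
\hline
2.12 & $\Kl$ & $336$ & superrigid & Cor~\ref{three}, cf.\ \cite{CLMP}\\
\hline
2.21 & $\A_5$ & $120$ & superrigid & Thm~\ref{rigid221}\\
\hline
2.32 & $\A_5$ & $120$ & not solid & Prop~\ref{WA5}\\
\hline
2.32 & $\Kl$, $\mathfrak{H}$, $\A_6$ & $336$, $432$, $720$ & superrigid & Thm~\ref{rigidW}\\
\hline
3.13 & $\A_5$ & $180$, $360$ & superrigid & Cor~\ref{three}\\
\hline
3.27 & $\A_5$ & $180$, $360$ & not solid & \cite{Stor}\\
\hline
3.27 & all others & & superrigid & \cite{Stor}\\
\hline
4.1 & $\A_4$ & $288$ & superrigid & Cor~\ref{three}\\
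\hline
\end{tabular}
\end{center}

\end{document}
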